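\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\ls}{\lesssim}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\rin}{\rho^{\rm in}}
\newcommand{\rout}{\rho^{\rm out}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}

\title[Large data for the TT model]{Global regularity and finite-time blow-up for the Toner--Tu model of flocking with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We study the Toner--Tu (TT) model of flocking in two and three dimensions for initial data of arbitrary size. If the viscosity is isotropic and the cubic damping exceeds a threshold that does not depend on the data, we prove that a unique regular solution exists for all time. No smallness, symmetry or lower bound on the density is assumed. The proof rests on a new coercivity inequality for the effective viscous flux. Isotropy cannot be dropped: for any positive viscosity along the direction of motion, a H\"older continuous depletion of an arbitrarily small part of the ordered flock can produce infinite density in finite time. We also obtain global regularity with large data for the variant of the model that describes actin filaments.
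\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bird flocks, bacterial swarms and suspensions of motor-driven filaments consist of agents that propel themselves and align with their neighbours. Vicsek et al.\ \cite{V} found that these two ingredients suffice to produce collective motion, and Toner and Tu \cite{TT95,TT98} deduced continuum equations for it from symmetry. Without noise, and with a linear pressure, the TT model reads
\begin{equation}\label{TT}
\begin{split}
&v_t+\lambda v\cdot\nabla v=\alpha v-\beta|v|^2v+D_1\nabla\dv v+D_2\Delta v-\nabla\rho+D_L(v\cdot\nabla)^2v,\\
&\rho_t+\dv(\rho v)=0,
\end{split}
\end{equation}
where $\rho\ge0$ is the number density and $v$ the velocity at $x\in\R^d$, $d=2,3$. Throughout, $\lambda\in\R$, $\alpha,\beta,D_2>0$ and $D_1,D_L\ge0$. The last term of the first equation is a viscosity acting only along the direction of motion. It is allowed by symmetry, but it is absent from the equations derived from kinetic theory in \cite{BDG}. We fix an ordered state and denote the deviation from it by $(u,\eta)$:
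\[
\rho_s>0,\qquad v_s=\sqrt{\alpha/\beta}\,{\rm e}_1,\qquad u=v-v_s,\qquad \eta=\rho-\rho_s.
\]

The existing analysis of \eqref{TT} is perturbative. Choi, Kang and Lee \cite{CKL} proved global existence and algebraic decay for data that are small in $H^3$. Adachi et al.\ \cite{ACIT} obtained decay rates and asymptotic profiles for small solutions of the Malthusian model, in which the density is eliminated. For the incompressible model, Gibbon et al.\ \cite{GKPP} proved regularity in two dimensions and constructed weak solutions in three, and Bae, Choi and Kang \cite{BCK} proved stability of the ordered state; see \cite{BKGP} for a version with a fourth-order term. These works leave open whether a large disturbance of a compressible flock can become singular.

We show that the answer depends on $D_L$. A \emph{regular solution} on $[0,T)$ is a continuous distributional solution with $\rho\ge0$ such that, for some $\sigma\in(0,1)$ and every $T'<T$,
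\[
u\in L^\infty(0,T';C^{1+\sigma}\cap L^2)\cap L^2(0,T';H^1),\qquad \eta\in L^\infty(0,T';C^\sigma\cap L^2).
\]
Here $(v\cdot\nabla)^2v$ means $\pa_j(v_jv_k\pa_kv)-(\dv v)\,v\cdot\nabla v$. Regular solutions are determined by their data (Lemma \ref{uniq}). Our main result is the following.

\begin{theorem}\label{main}
Let $d=2,3$ and $D_L=0$. There exists $\beta_0=\beta_0(\lambda,D_1,D_2)$ such that the following holds whenever $\beta\ge\beta_0$. For every $\sigma\in(0,1)$ and all data
\[
u_0\in C^{1+\sigma}\cap H^1,\qquad \eta_0\in C^\sigma\cap L^2,\qquad \rho_0\ge0,
\]
the TT model \eqref{TT} has a unique regular solution on $[0,\infty)$. If $(u_0,\eta_0)\in H^m$ for an integer $m\ge3$, then $(u,\eta)\in C([0,\infty);H^m)$.
\end{theorem}

Our second result shows that no amount of damping gives the same conclusion when $D_L>0$.

\begin{theorem}\label{blowup}
Let $d=2,3$ and $D_L>0$, the other coefficients being arbitrary. For every $\e>0$ there exist $T,\gamma\in(0,\e)$ and $\rho_0\in C^{\gamma/8}$ with
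\[
0<\rho_0\le\rho_s\ \text{ on }\R^d\setminus\{0\},\qquad \rho_0(0)=0,\qquad \rho_0=\rho_s\ \text{ for }|x|\ge\e,
\]
such that \eqref{TT} with data $(v_s,\rho_0)$ has a unique regular solution on $[0,T)$. It satisfies $|v-v_s|\le\e$ and, for some $c,C>0$,
\[
\frac{c}{T-t}\le\|\rho(t)\|_{L^\infty}\le\frac{C}{T-t}.
\]
Moreover, there are a point $x_*$ and a positive function $f$, smooth on $\R^d\setminus\{0\}$ and homogeneous of degree zero, such that $\rho(t,x)\to\gamma|x-x_*|^{-\gamma}f(x-x_*)$ as $t\to T$ for all $x\ne x_*$ near $x_*$.
\end{theorem}

A variant of \eqref{TT} was proposed in \cite{G} for actin filaments. With the normalization and the name given to it in \cite{CKL}, the Parabolic-Parabolic Toner--Tu (PPTT) model is
\begin{equation}\label{PPTT}
\begin{split}
&v_t+v\cdot\nabla v=\alpha v-\beta|v|^2v+\nabla\dv v+\Delta v-\nabla\rho,\\
&\rho_t+\dv(\rho v)=\Delta\rho.
\end{split}
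\end{equation}
Global existence was shown in \cite{CKL} for $\alpha=\beta=1$ and data that are small in $H^{d-2}$. We remove the smallness.

\begin{theorem}\label{main pp}
Let $d=2,3$, $\beta\ge1$, and let $m\ge3$ be an integer. For all $(u_0,\eta_0)\in H^m$ with $\rho_0\ge0$, the PPTT model \eqref{PPTT} has a unique solution with $(u,\eta)\in C([0,\infty);H^m)$.
\end{theorem}

\begin{remark}
The data of Theorem \ref{blowup} are admissible in Theorem \ref{main}. Hence, for $\beta\ge\beta_0$, the TT model is globally well posed in the class of regular solutions if and only if $D_L=0$.
\end{remark}

\begin{remark}
We do not treat weak damping in Theorem \ref{main}, nor the large-time behavior of large solutions. The data of Theorem \ref{blowup} are close to the ordered state in every $L^q$ with $q<\infty$, but they have a vacuum point and a small H\"older exponent. Whether smooth data can blow up when $D_L>0$ remains open.
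\end{remark}

The closest precedent of Theorem \ref{main} is the regularity of the three-dimensional \emph{incompressible} Navier--Stokes equations with sufficiently strong cubic damping, due to Hajduk and Robinson \cite{HR}. In their $H^1$ estimate the pressure drops out. In \eqref{TT} it does not, and the resulting term has the same size as the dissipation however large $\beta$ is. For compressible viscous fluids, regularity with large data is known for some two-dimensional models, such as the Stokes approximation \cite[Chapter 8]{L}, while the three-dimensional Navier--Stokes equations can implode \cite{MRRS}. We use the effective viscous flux $G$ and the $H^1$ functional of Hoff \cite{H} and Lions \cite{L}. The new ingredient is Lemma \ref{coer}. Testing the velocity equation with $\max\{|G|,|u|^2/2\}\,u$ shows that the shallow-water energy $\int(\eta^2+\rho|u|^2)$, suitably weighted, dissipates all the critical quantities at once.

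With anisotropic viscosity the effective flux becomes nonlocal. This is a known obstacle to bounding the density; see Bresch and Jabin \cite{BJ} and Bresch and Burtea \cite{BB}. Theorem \ref{blowup} shows that for \eqref{TT} such a bound is false. The idea of spreading a weak singularity over many scales, so that one term of a singular integral dominates, is due to Elgindi \cite{E}; see also \cite{KS,CMZ}, and \cite{BE} for scalar models without transport. We prescribe the density at the blow-up time and close the argument by a fixed point theorem.

\subsubsection*{Notations} We write $\|\cdot\|_q$ for the norm of $L^q(\R^d)$, $\|\cdot\|=\|\cdot\|_2$, and $\int=\int_{\R^d}dx$. The notation $a\ls b$ means $a\le Cb$. The norm of $C^\sigma$ includes the supremum norm, and $B_r$ is the ball of radius $r$ centred at the origin. We put $\nu=D_1+D_2$. In pointwise computations, a planar field is regarded as a field on $\R^3$ that is independent of $x_3$ and has zero third component.

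\subsubsection*{Outline of the paper} Section \ref{pre} collects inequalities and the local theory. Theorems \ref{main pp}, \ref{main} and \ref{blowup} are proved in Sections \ref{sec pp}, \ref{sec gl} and \ref{sec bl}, respectively.

\section{Preliminaries}\label{pre}

\subsection{Useful inequalities}
Let $\mathcal T$ be a Fourier multiplier whose symbol is even, homogeneous of degree zero and smooth away from the origin. Up to a multiple of the identity, $\mathcal T$ is the principal value convolution with a smooth even kernel $\mathcal K$, which is homogeneous of degree $-d$ and has mean zero on spheres. The following facts are standard \cite{BCD}.

\begin{lemma}\label{ineq} Let $\sigma\in(0,1)$ and $1<q<\infty$.
\begin{itemize}
\item[(i)] $\mathcal T$ is bounded on $L^q$ and on $C^\sigma\cap L^2$, and $\|\mathcal T\phi\|_\infty\ls\|\phi\|+(1+\|\phi\|_\infty)\log(e+\|\phi\|_{C^\sigma})$.
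\item[(ii)] $\|\pa^a\phi_1\,\pa^b\phi_2\|\ls\|\phi_1\|_\infty\|\phi_2\|_{H^k}+\|\phi_2\|_\infty\|\phi_1\|_{H^k}$ if $|a|+|b|\le k$.
\item[(iii)] $\|\phi\|_{3q}^3\ls\|\phi\|_{2d}^2\|\nabla\phi\|_q$.
\end{itemize}
\end{lemma}

We also need a version of the expansions in \cite{KS,E}. For $y\ne0$ set
\[
[\phi]_{\kappa,y}=\sup_{0<|y'-y|\le|y|/2}\Big(\frac{|y|}{|y-y'|}\Big)^\kappa|\phi(y)-\phi(y')|.
\]

\begin{lemma}\label{sing}
Let $\kappa\in(0,1)$ and let $\phi$ have compact support. Suppose that $|\phi(y)|+[\phi]_{\kappa,y}\le n(|y|)$, where $n(r')\le n(r)\max\{r/r',r'/r\}^{1/2}$ for all $r,r'>0$. Then
\[
\Big|\mathcal T\phi(y)-\int_{|x|>|y|}\mathcal K(x)\phi(x)\,dx\Big|+[\mathcal T\phi]_{\kappa,y}\ls n(|y|).
\]
\end{lemma}
\begin{proof}
By scaling, assume $|y|=1$. Split $\phi$ smoothly into parts supported in $\{|x|\le1/4\}$, $\{1/8\le|x|\le8\}$ and $\{|x|\ge4\}$. The first part has $L^1$ norm $O(n(1))$ and stays away from the singularity of the kernel. The second has $C^\kappa$ norm $O(n(1))$, so Lemma \ref{ineq} (i) applies. For the third, use $|\mathcal K(y'-x)-\mathcal K(x)|+|\nabla\mathcal K(y'-x)|\ls|x|^{-d-1}$ for $|y'|\le2$.
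\end{proof}

\subsection{Local well-posedness}
The next statement is classical for hyperbolic-parabolic systems; see \cite{K} and \cite[Section 2.3]{CKL}.

\begin{theorem}\label{lwp}
Let $m\ge3$ and $(u_0,\eta_0)\in H^m$ with $\rho_0\ge0$. Then \eqref{PPTT}, and \eqref{TT} with $D_L=0$, have unique solutions with $(u,\eta)\in C([0,T];H^m)$, $u\in L^2(0,T;H^{m+1})$ and $\rho\ge0$. The time $T>0$ depends only on the coefficients, on $\rho_s$ and on the $H^m$ norm of the data.
\end{theorem}

Uniqueness for H\"older continuous densities needs a separate argument.

\begin{lemma}\label{uniq}
Two regular solutions of \eqref{TT} with the same data coincide while both exist.
\end{lemma}
\begin{proof}
It suffices to prove this on a short interval $[0,t_0]$, since the argument can be restarted. Let $Y_i$ be the flow of $v_i$, $J_i=\det\nabla Y_i$ and $V_i=v_i\circ Y_i$. Then $\rho_i\circ Y_i=\rho_0/J_i$ and
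\[
\pa_t(J_iV_i)=\dv\big(\mathcal A(V_i,\nabla Y_i)\nabla V_i-\rho_0(\nabla Y_i)^{-T}\big)+g(V_i,\nabla V_i,\nabla Y_i),
\]
where $\mathcal A$ and $g$ are smooth and $\mathcal A$ is uniformly positive definite. Put $\delta=V_1-V_2$, $N=\|\delta\|_{L^2(0,t_0;H^1)}$ and $I=\int_0^t|\nabla\delta|\,dt'$. Then $|\nabla Y_1-\nabla Y_2|\le I$ and $\|I(t)\|\le\sqrt{t_0}N$. Subtracting the equations gives
\begin{equation}\label{diff}
\pa_t(J_1\delta+Z)=\dv(\mathcal A_1\nabla\delta+e_1)+e_2,\qquad Z(t)=\int_0^t\pa_t(J_1-J_2)(t')\,\big(V_2(t)-V_2(t')\big)\,dt',
\end{equation}
with $|e_1|\ls|\delta|+I$ and $|e_2|+|\pa_t(J_1-J_2)|\ls|\delta|+|\nabla\delta|+I$.

Since $v_2$ is bounded in $C^{1+\sigma}$ and $\pa_tv_2$ in $\dv C^\sigma+L^\infty$, mollification at scale $\sqrt h$ shows that $|V_2(t+h)-V_2(t)|\ls h^a$, where $a=(1+\sigma)/2$. Hence $\|Z(t+h)-Z(t)\|\ls h^a\sqrt{t_0}N$. The right-hand side of \eqref{diff} has norm $O(N)$ in $L^2(0,t_0;H^{-1})$. Integrate \eqref{diff} over $(t,t+h)$, pair the result with $\delta(t+h)-\delta(t)$, and use that $J_1$ is Lipschitz in time. This gives
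\[
\int_0^{t_0-h}\|\delta(t+h)-\delta(t)\|^2\,dt\ls hN^2.
\]
Thus $\delta\mathbf 1_{[0,t]}$ has norm $O(N)$ in $B^{1/2}_{1,\infty}(\R;L^2)\subset B^{1-a}_{1,1}(\R;L^2)$. By duality, $|\int_0^t\langle\pa_tZ,\delta\rangle|\ls\sqrt{t_0}N^2$, and the same bound holds for mollifications in time.

Now mollify \eqref{diff} in time and test it with the mollification of $\delta$. The commutator with $J_1$ tends to zero by the Friedrichs lemma, and we obtain
\[
\|\delta\|_{L^\infty(0,t_0;L^2)}^2+N^2\ls\sqrt{t_0}\,\big(\|\delta\|_{L^\infty(0,t_0;L^2)}^2+N^2\big).
\]
Hence $\delta=0$ for small $t_0$. Then the flows, and with them the two solutions, coincide.
\end{proof}

\section{Cauchy problem for the Parabolic-Parabolic Toner--Tu model}\label{sec pp}

By Theorem \ref{lwp}, it suffices to bound the $H^m$ norm of a solution on a finite interval $[0,T)$. Constants in this section may depend on $T$ and on the data.

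\begin{lemma}\label{pp H1}
If $\beta\ge1$, then $u\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$ and $\eta\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$.
\end{lemma}
\begin{proof}
At each point, let $A_{ij}=\pa_jv_i$ in an orthonormal frame whose first vector is parallel to $v$. Testing the velocity equation with $-\Delta u$ gives
\begin{equation}\label{pp1}
\begin{split}
&\frac12\frac{d}{dt}\|\nabla u\|^2+\|\Delta u\|^2+\|\nabla\dv u\|^2+\beta\int|v|^2\Big(|A|^2+2\sum_jA_{1j}^2\Big)\\
&\qquad=\alpha\|\nabla u\|^2+\int(v\cdot\nabla v)\cdot\Delta u+\int\nabla\rho\cdot\nabla\dv u.
\end{split}
\end{equation}
Since $\|\nabla\dv u\|\le\|\Delta u\|$, Young's inequality yields
\begin{equation}\label{pp2}
\frac12\frac{d}{dt}\|\nabla u\|^2+\int\mathcal D\le\alpha\|\nabla u\|^2+\frac16\|\nabla\rho\|^2,\qquad \mathcal D=|v|^2\Big(|A|^2+2\sum_jA_{1j}^2-\frac12\sum_iA_{i1}^2\Big).
\end{equation}
By the monotonicity of $v\mapsto|v|^2v$, we have $u\cdot(\alpha-\beta|v|^2)v\le\alpha|u|^2$. Test the two equations with $\rho u$ and $\eta+|u|^2/2$. The transport and pressure terms cancel, and
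\begin{equation}\label{pp3}
\frac12\frac{d}{dt}\int(\eta^2+\rho|u|^2)+\|\nabla\rho\|^2\le\alpha\int\rho|u|^2-\int\nabla\rho\cdot(\nabla|u|^2+u\dv u).
\end{equation}
We have $\nabla|u|^2+u\dv u=W+O(|\nabla u|)$, where $W=\nabla|v|^2+v\dv v$. With $e=\sum_{i\ge2}A_{ii}$,
\[
|W|^2=|v|^2\Big((3A_{11}+e)^2+4\sum_{j\ge2}A_{1j}^2\Big),\qquad \mathcal D\ge|v|^2\Big(\frac52A_{11}^2+\frac12e^2+3\sum_{j\ge2}A_{1j}^2\Big).
\]
Hence $|W|^2\le\frac{28}5\mathcal D$. Since $\frac{28}5<6$,
\[
\frac16|\nabla\rho|^2+\mathcal D-\frac13|\nabla\rho||W|\ge c\,(|\nabla\rho|^2+\mathcal D).
\]
Add one third of \eqref{pp3} to \eqref{pp2}. Gronwall's inequality bounds $\|\nabla u\|$ and $\|\eta\|$, and shows that $\nabla\rho$ and $|v||\nabla v|$ belong to $L^2(0,T;L^2)$. Then $\frac d{dt}\|u\|\le\alpha\|u\|+\|v\cdot\nabla v\|+\|\nabla\rho\|$ bounds $\|u\|$, and \eqref{pp1} gives $\Delta u\in L^2(0,T;L^2)$.
\end{proof}

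\begin{proof}[Proof of Theorem \ref{main pp}]
We have $\|\dv(\rho v)\|\ls\|\nabla u\|+(1+\|u\|_{H^2})\|\eta\|_{H^1}$. Testing the density equation with $-\Delta\eta$ therefore gives $\eta\in L^2(0,T;H^2)$. In particular $(u,\eta)\in L^2(0,T;L^\infty)$. By Lemma \ref{ineq} (ii),
\[
\frac d{dt}\|(u,\eta)\|_{H^m}^2+\|\nabla(u,\eta)\|_{H^m}^2\ls\big(1+\|(u,\eta)\|_\infty^2\big)\|(u,\eta)\|_{H^m}^2,
\]
and Gronwall's inequality completes the proof.
\end{proof}

\section{Cauchy problem for the Toner--Tu model: global-in-time existence}\label{sec gl}

\subsection{Reformulation}
Let $D_L=0$, and consider an $H^m$ solution on a finite interval $[0,T)$. Pass to the frame moving with velocity $v_s$. Measure the velocity in units of $\sqrt{\nu/\beta}$, the density in units of $\nu\sqrt{\nu/\beta}$, and time in units of $1/\nu$. We keep the notation $u,\rho,\eta,\rho_s$ and put
\[
\e=(\beta\nu)^{-1/2},\qquad\mu=D_2/\nu\in(0,1],
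\]
\[
\theta=\dv u,\quad\omega=\curl u,\quad\Omega=\curl\omega,\quad G=\theta-\rho,\quad s=|u|^2,\quad N=su.
\]
The system \eqref{TT} becomes
\begin{equation}\label{scaled}
u_t=a+r,\qquad\rho_t+\e\dv(\rho u)=0,
\end{equation}
where
\begin{equation}\label{def a}
a=\nabla G-\mu\Omega-N,\qquad r=-\lambda\e\,u\cdot\nabla u+l,\qquad|l|\le C_*(|u|+|u|^2+|\nabla u|).
\end{equation}
Until the end of Section \ref{sec H1}, the constants $c$, $C$ and those implied by $\ls$ depend only on $\mu$ and $\lambda$. The constant $C_*$ may depend on all the coefficients and on $\rho_s$. Define
\[
\psi=\max\{|G|,s/2\},\qquad\mathcal Q=\int\Big(|\Omega|^2+s|\nabla u|^2+\psi s^2+\theta^2(\rho+|G|)\Big).
\]
Since $|\theta|\le\rho+|G|$ and $\rho\le|G|+|\theta|$, it follows from \eqref{def a} that
\begin{equation}\label{Qcontrols}
\int\big(s^3+|\theta|^3+\rho s^2\big)\ls\mathcal Q,\qquad\|\nabla G\|^2\ls\mathcal Q+\|a\|^2.
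\end{equation}

\subsection{A coercivity inequality}
Let $\Psi(G,s)=\int_0^G\max\{|G'|,s/2\}\,dG'$. This is a $C^1$ function, and
\[
(\Psi,\Psi_s)=\begin{cases}\big(\frac12sG,\ \frac12G\big)&\text{if }|G|\le s/2,\\[2pt] \sgn G\,\big(\frac12G^2+\frac18s^2,\ \frac14s\big)&\text{if }|G|>s/2.\end{cases}
\]
We begin with an inequality between real numbers.

\begin{lemma}\label{alg}
Let $s\ge0$, $\rho\ge0$, $G\in\R$ and $\theta=\rho+G$. Then
\[
H:=\Big(\frac{\rho^2}2+\Psi+\frac67s\Psi_s\Big)\theta+\psi s^2-\frac{s^3}{32}-\frac7{10}s\theta^2\ \ge\ c\,\big(\psi s^2+\theta^2(\rho+|G|)\big).
\]
\end{lemma}
\begin{proof}
Put $H_0=\frac12(\rho^2+G|G|)\theta$. If $G\le0$, then $H_0=\frac12\theta^2(\rho+|G|)$. If $G>0$, then $H_0\ge\frac14\theta^3$. In both cases
\begin{equation}\label{H0}
H_0\ge\frac14\theta^2(\rho+|G|)\ge\frac14|\theta|^3.
\end{equation}
This settles the case $s=0$. By homogeneity we may assume that $s=1$, so that $\psi\ge\frac12$. Then
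\[
H=H_0+\Xi\theta+\psi-\frac1{32}-\frac7{10}\theta^2,\qquad
\Xi=\sgn G\cdot\begin{cases}\frac{13}{14}|G|-\frac12G^2&\text{if }|G|\le\frac12,\\[2pt] \frac{19}{56}&\text{if }|G|>\frac12.\end{cases}
\]
Note that $|\Xi|\le\min\{|G|,0.34\}$, and that for $x\ge0$
\[
\tfrac12x^2-\tfrac7{10}x\ge-0.245,\qquad\tfrac12x^3-\tfrac7{10}x^2\ge-0.204.
\]
We claim that $H\ge\psi/4$.

$\bullet$ ($G>0$) Here $\frac12G^2-\frac7{10}G+\Xi\ge0$. Therefore
\[
H=(\rho+G)\Big(\frac{\rho^2}2-\frac{7\rho}{10}\Big)+\theta\Big(\frac{G^2}2-\frac{7G}{10}+\Xi\Big)+\psi-\frac1{32}\ge\frac34\psi-0.24\ge\frac\psi4.
\]

$\bullet$ ($G\le0$, $\theta\ge0$) Here $H_0=\frac12\theta^3+|G|\theta^2$, and $|G|\theta^2-|\Xi|\theta\ge|\Xi|(\theta^2-\theta)\ge-0.085$. Hence $H\ge\psi-0.33\ge\psi/4$.

$\bullet$ ($G\le0$, $\theta<0$) Here $\Xi\theta\ge0$ and $H_0\ge\frac12|\theta|^3$. Hence $H\ge\psi-0.24\ge\psi/4$.

This proves the claim. By \eqref{H0} we also have $H_0\le H+|\theta|+\theta^2\le H+\frac12H_0+C$. Since $H\ge\frac18$, it follows that $H_0\ls H$, and \eqref{H0} completes the proof.
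\end{proof}

The next lemma is the key step. It concerns a fixed time and uses only $\rho\ge0$ and the definition of $a$.

\begin{lemma}\label{coer}
We have
\[
\frac12\int(\rho^2-\rho_s^2)\theta-\int\rho u\cdot a\ \ge\ c\,\mathcal Q-C\|a\|^2.
\]
\end{lemma}
\begin{proof}
At each point, let $A_{ij}=\pa_ju_i$ in an orthonormal frame of $\R^3$ whose first vector is parallel to $u$. Set
\[
\mathsf p=(A_{12},A_{13}),\qquad\mathsf q=(A_{21},A_{31}),\qquad\delta=A_{11}-\tfrac37\theta,
\]
and let $A^\circ$ be the trace-free part of $(A_{ij})_{i,j\ge2}$. Since $\pa_jN_i=s(A_{ij}+2\delta_{i1}A_{1j})$, direct computation gives
\begin{gather}
u\cdot\nabla s=2sA_{11},\qquad|u\times\omega|=|u||\mathsf q-\mathsf p|,\qquad\omega\cdot\curl N\ge s(\mathsf q-\mathsf p)\cdot(\mathsf q-3\mathsf p)\ge-s|\mathsf p|^2,\label{pt1}\\
\nabla u:\nabla N-\theta\dv N=s\Big(3|\mathsf p|^2+|\mathsf q|^2+|A^\circ|^2+\frac72\delta^2-\frac87\theta^2\Big).\label{pt2}
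\end{gather}
We combine two integral identities. First, by \eqref{def a},
\[
\int(\nabla u:\nabla N-\theta\dv N)=\int\omega\cdot\curl N=\int\Omega\cdot N=-\mu\|\Omega\|^2-\int a\cdot\Omega.
\]
With $B=\mu|\Omega|^2+s(3|\mathsf p|^2+|\mathsf q|^2)$, this and \eqref{pt2} give
\begin{equation}\label{id1}
-\int a\cdot\Omega=\int\Big[B+s\Big(|A^\circ|^2+\frac72\delta^2-\frac87\theta^2\Big)\Big].
\end{equation}
Second, multiply $\nabla G=N+\mu\Omega+a$ by $\psi u$. We have $\psi\nabla G=\nabla\Psi-\Psi_s\nabla s$ and $\Psi+\rho_s^2/2\in L^2$. Integration by parts gives
\[
0=\int\Big[\Big(\Psi+\frac{\rho_s^2}2\Big)\theta+2s\Psi_sA_{11}+\psi s^2+\mu\,\omega\cdot\curl(\psi u)+\psi u\cdot a\Big],
\]
that is,
\begin{equation}\label{id2}
\frac12\int(\rho^2-\rho_s^2)\theta-\int\psi u\cdot a=\int\Big[\Big(\frac{\rho^2}2+\Psi\Big)\theta+2s\Psi_sA_{11}+\psi s^2+\mu\,\omega\cdot\curl(\psi u)\Big].
\end{equation}

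Consider the last term. Almost everywhere on $\{|G|\le s/2\}$ we have $\curl(\psi u)=\frac12\curl N$, so the term is at least $-B/6$ by \eqref{pt1}. On $\{|G|>s/2\}$ we use that $N\times u=0$:
\[
\curl(\psi u)=|G|\omega+\sgn G\,\nabla G\times u=|G|\omega+\sgn G\,(\mu\Omega+a)\times u.
\]
Since $\mu\le1$ and $|\mathsf q-\mathsf p|^2\le\frac43(3|\mathsf p|^2+|\mathsf q|^2)$, we have $\mu^2|\Omega||u||\mathsf q-\mathsf p|\le B/\sqrt3$. Thus, in both regions,
\[
\mu\,\omega\cdot\curl(\psi u)\ge-\frac B{\sqrt3}-C|u||\nabla u||a|.
\]
Next, $|\Psi_s|\le s/4$ gives
\[
2s\Psi_sA_{11}\ge\frac67s\Psi_s\theta-2s\delta^2-\frac{s^3}{32}.
\]
Now add $\frac35$ times \eqref{id1} to \eqref{id2}. Since $\frac35\cdot\frac87<\frac7{10}$, the resulting integrand is at least
\[
\Big(\frac35-\frac1{\sqrt3}\Big)B+\frac35s|A^\circ|^2+\frac1{10}s\delta^2+H-C|u||\nabla u||a|.
\]
Here $\frac35>\frac1{\sqrt3}$. By Lemma \ref{alg}, $s\theta^2\ls s^3+|\theta|^3\ls H$, so the first four terms control the integrand of $\mathcal Q$. Hence
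\[
\frac12\int(\rho^2-\rho_s^2)\theta-\int\psi u\cdot a-\frac35\int a\cdot\Omega\ge c\,\mathcal Q-C\mathcal Q^{1/2}\|a\|.
\]
Finally, $|\psi-\rho|\le|\theta|+s/2$ gives $\|(\psi-\rho)u\|+\|\Omega\|\ls\mathcal Q^{1/2}$, and Young's inequality completes the proof.
\end{proof}

\subsection{The $H^1$ estimate}\label{sec H1}

\begin{lemma}\label{H1}
There exists $\e_0=\e_0(\mu,\lambda)>0$ such that, if $\e\le\e_0$, then $\|u(t)\|_{H^1}+\|\eta(t)\|$ is bounded on $[0,T)$. The bound depends on the data only through $\|u_0\|_{H^1}+\|\eta_0\|$.
\end{lemma}
\begin{proof}
Set
\[
F_0=\frac12\|\theta\|^2+\frac\mu2\|\omega\|^2+\frac14\int s^2-\int\eta\theta,\qquad F_1=\frac12\int(\eta^2+\e\rho s),\qquad\mathcal E=F_0+MF_1+\frac12\|u\|^2,
\]
where $M\ge3$ will be chosen. Up to constants $C_*$, the functional $\mathcal E$ is comparable to $\|u\|_{H^1}^2+\|u\|_4^4+\|\eta\|^2+\int\rho s$. In particular,
\begin{equation}\label{rbound}
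\|r\|^2\le C\e^2\mathcal Q+C_*\mathcal E.
\end{equation}
By \eqref{scaled}, $F_0'=-\int a\cdot u_t+\e\int\theta\dv(\rho u)$. Since $\nabla\rho=\nabla\theta-\nabla G$,
\[
\int\theta\dv(\rho u)=\int\rho\theta^2-\frac12\int\theta^3-\int\theta\,u\cdot\nabla G.
\]
Hence, by \eqref{Qcontrols},
\begin{equation}\label{F0}
F_0'\le-\|a\|^2+\|a\|\|r\|+C\e(\mathcal Q+\|a\|^2).
\end{equation}
Next,
\[
F_1'=-\e\Big[\frac12\int(\rho^2-\rho_s^2)\theta-\int\rho u\cdot a\Big]+\frac{(1-\lambda)\e^2}2\int\rho u\cdot\nabla s+\e\int\rho u\cdot l.
\]
Writing $\rho=\theta-G$ and integrating by parts, we find
\[
\Big|\int\rho u\cdot\nabla s\Big|=\Big|\int\big(\theta\,u\cdot\nabla s+N\cdot\nabla G+sG\theta\big)\Big|\ls\mathcal Q+\|a\|^2,
\]
where we used $s|G||\theta|\le|G|s^2+|G|\theta^2$. Moreover,
\[
\int\rho|u||l|\le C_*\Big(\int\rho s+\Big(\int\rho s\int\rho s^2\Big)^{1/2}+\|\eta\|\mathcal Q^{1/2}+\|u\|\|\nabla u\|\Big)\le C_*\big(\mathcal E+\sqrt{\mathcal E\mathcal Q}\big).
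\]
Lemma \ref{coer} therefore gives
\begin{equation}\label{F1}
F_1'\le-c\e\mathcal Q+C\e\|a\|^2+C\e^2(\mathcal Q+\|a\|^2)+C_*\big(\mathcal E+\sqrt{\mathcal E\mathcal Q}\big).
\end{equation}
Finally, $\frac12\frac d{dt}\|u\|^2\le\|u\|(\|a\|+\|r\|)$. Combining this with \eqref{rbound}, \eqref{F0} and \eqref{F1}, we obtain, for $\e\le1$,
\[
\mathcal E'+\Big(\frac12-CM\e\Big)\|a\|^2+\e\,(cM-C-CM\e)\,\mathcal Q\le C_*\big(\mathcal E+\sqrt{\mathcal E\mathcal Q}\big).
\]
Choose $M$ so that $cM\ge C+2$, and then $\e_0$ so that $CM\e_0\le\frac12$. Then $\mathcal E'\le C_*\mathcal E$.
\end{proof}

\subsection{Higher regularity}
From now on, constants may depend on $T$, on all the coefficients, and on the norms of $u_0$ in $C^{1+\sigma}\cap H^1$ and of $\eta_0$ in $C^\sigma\cap L^2$.

\begin{lemma}\label{higher}
If $\e\le\e_0$, then $\|u(t)\|_{C^{1+\sigma}}+\|\eta(t)\|_{C^\sigma}\ls1$ on $[0,T)$.
\end{lemma}
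\begin{proof}
Put $g=\theta-\eta=G+\rho_s$. By Lemma \ref{H1}, $g$ and $\omega$ are bounded in $L^2$. They solve
\begin{equation}\label{heat}
g_t-\Delta g=\dv(r-N+\e\rho u),\qquad\omega_t-\mu\Delta\omega=\curl(r-N).
\end{equation}
The two vector fields on the right are bounded by a multiple of $h=|u|+|u|^3+(1+|u|)|\nabla u|+|u||\eta|$.

$\bullet$ ($L^q$ estimate) Let $4\le q<\infty$, $p=q-1$ and $Q_t=(0,t)\times\R^d$. The continuity equation gives
\[
\frac d{dt}\int|\eta|^p=-\e\int\big((p-1)|\eta|^p+p\rho_s|\eta|^{p-2}\eta\big)(\eta+g).
\]
Since $\eta\ge-\rho_s$, we have $(p-1)\eta+p\rho_s\ge|\eta|$. Thus the terms without $g$ contribute at most $-\e\int|\eta|^q$. The others are bounded by $\frac\e2\int|\eta|^q+C\int(|g|^q+g^2)$. With $y(t)=\|(g,\omega)\|_{L^q(Q_t)}$, Lemma \ref{ineq} (i) then gives
\[
\|\eta\|_{L^q(Q_t)}+\|\nabla u\|_{L^q(Q_t)}\ls1+y(t).
\]
Let $1/k=1/q+1/6$, so that $2\le k\le\min\{6,q\}$. Since $u$ is bounded in $H^1\subset L^2\cap L^6$, Lemma \ref{ineq} (iii) and interpolation give $\|h\|_k\ls1+\|\nabla u\|_q+\|\eta\|_q$. The operator $\nabla e^{t\Delta}$ maps $L^k$ to $L^q$ with norm $O(t^{-3/4})$ for $t\le T$. Duhamel's formula for \eqref{heat} and Minkowski's inequality yield
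\[
y(t)\ls1+\int_0^t(t-t')^{-3/4}y(t')\,dt'.
\]
Hence $y\ls1$. It follows that $\nabla u$, $\eta$, and then $h$, are bounded in $L^q(Q_T)$ for every $q\in[2,\infty)$.

$\bullet$ (H\"older estimate) Taking $q$ large in \eqref{heat}, we find that $g$ and $\omega$ are bounded in $L^\infty(0,T;C^\sigma)$. The equation
\[
\rho_t+\e u\cdot\nabla\rho=-\e\rho\,(g+\rho-\rho_s)
\]
now shows that $\rho$ is bounded. By Lemma \ref{ineq} (i), $\|\nabla u\|_\infty\ls\log(e+\|\eta\|_{C^\sigma})$. Comparing two characteristics of the last equation, we obtain
\[
\|\eta(t)\|_{C^\sigma}\ls1+\int_0^t\big(1+\|\eta\|_{C^\sigma}\big)\log\big(e+\|\eta\|_{C^\sigma}\big)\,dt'.
\]
So $\eta$ is bounded in $C^\sigma$. The same is true of $\nabla u$, by Lemma \ref{ineq} (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $\beta_0=1/(\nu\e_0^2)$. Let the data be in $H^m$, which embeds in $C^{3/2}$. Lemma \ref{higher} bounds $\|u\|_{W^{1,\infty}}$ and $\|\eta\|_\infty$. For $|k|\le m$, the difference $\pa^k\dv(\eta u)-u\cdot\nabla\pa^k\eta$ is a sum of products of derivatives of $\nabla u$ and of $\eta$, of total order $|k|$. The $H^m$ energy estimate and Lemma \ref{ineq} (ii) thus give
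\[
\frac d{dt}\|(u,\eta)\|_{H^m}^2+\mu\|\nabla u\|_{H^m}^2\ls\|(u,\eta)\|_{H^m}^2.
\]
By Theorem \ref{lwp}, the solution is global.

General data are first mollified, which preserves $\rho_0\ge0$. The bounds of Lemmas \ref{H1} and \ref{higher} are uniform in the mollification. By the equations and the Arzel\`a--Ascoli theorem, a subsequence of $(u,\nabla u,\eta)$ converges locally uniformly to a regular solution. It is unique by Lemma \ref{uniq}.
\end{proof}

\section{Cauchy problem for the Toner--Tu model: finite-time blow-up}\label{sec bl}

\subsection{Reformulation and estimates of the velocity}
We return to the original units and assume $D_L>0$. Let $Q=(0,T)\times\R^d$, $T\le1$ and $p=100$. We use coordinates $y=x-X(t)$ attached to the agent that starts at the origin. Write $v=v_s+w$ and
\[
\mathcal L_V=D_2\Delta+D_1\nabla\dv+D_L(V\cdot\nabla)^2\qquad\text{for a constant vector }V.
\]
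Then \eqref{TT} with $v_0=v_s$ is equivalent to
\begin{gather}
w_t-\mathcal L_{v_s}w=D_L\dv\big((v\otimes v-v_s\otimes v_s)\nabla w\big)-\nabla\eta+g,\qquad w(0)=0,\label{weq}\\
\rho_t+\dv\big(\rho\,(w-w(t,0))\big)=0,\label{req}
\end{gather}
where $g=\big(v(t,0)-\lambda v-D_L(\dv w)v\big)\cdot\nabla w+(\alpha-\beta|v|^2)v$. Conversely, a solution of this system gives one of \eqref{TT}, with $X(t)=\int_0^tv(t',0)\,dt'$. For continuous $w$, set
\[
\|w\|_*=\|w\|_{L^\infty(Q)}+\|(w,\nabla w)\|_{L^2\cap L^p(Q)},\qquad[w]=\sup\frac{|w(t,y)-w(t',y')|}{(|t-t'|^{1/2}+|y-y'|)^{1/2}}.
\]

\begin{lemma}\label{solve}
There exists $\delta_0\in(0,1)$ with the following property. If $\sup_t\|\eta(t)\|_{L^2\cap L^p}\le M$ and $T\le T_0(M)$, then \eqref{weq} has a unique solution with $\|w\|_*\le\delta_0$. Moreover, $\|w\|_*+[w]+\sup_t\|w(t)\|\le C(M)T^{1/p}$.
\end{lemma}
\begin{proof}
On gradient fields and on solenoidal fields, $\mathcal L_{v_s}$ acts as a scalar elliptic operator. By maximal regularity and the heat kernel bounds, the solution of $w_t-\mathcal L_{v_s}w=\dv h_1+h_2$, $w(0)=0$, satisfies
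\[
\|w\|_*+[w]+\sup_t\|w(t)\|\ls\|h_1\|_{L^2\cap L^p(Q)}+T^{1/4}\|h_2\|_{L^2\cap L^{p/2}(Q)}.
\]
We have $|g|\ls|w|+|\nabla w|+|\nabla w|^2$ for $|w|\le1$. On the ball $\|w\|_*\le\delta_0$, the map $w\mapsto g$ is Lipschitz into $L^2\cap L^{p/2}(Q)$. The map $w\mapsto(v\otimes v-v_s\otimes v_s)\nabla w$ has Lipschitz constant $O(\delta_0)$ into $L^2\cap L^p(Q)$. The contraction principle applies.
\end{proof}

Let $\mathcal T_V$ be the multiplier with symbol $\xi\otimes\xi/a_V(\xi)$, where $a_V(\xi)=\nu|\xi|^2+D_L(V\cdot\xi)^2$. Lemmas \ref{ineq} (i) and \ref{sing} apply to $\mathcal T_V$ and to $\pa_V\mathcal T_V$, uniformly for bounded $V$. We write $\mathcal T_v\phi(y)$ for the value of $\mathcal T_V\phi(y)$ at $V=v(t,y)$.

\begin{lemma}\label{frozen}
In Lemma \ref{solve}, assume also that $\eta_t=\dv m$ with $\sup_t\|m(t)\|_{L^p+L^\infty}\le M$. Assume further that $\eta\in L^\infty(0,T';C^\sigma)$ for some $\sigma\in(0,\frac14]$ and all $T'<T$. Then $w\in L^\infty(0,T';C^{1+\sigma})$ for all $T'<T$, and
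\[
\|\nabla w(t)-\mathcal T_v\eta(t)\|_{C^{1/4}}\le C(M)\,t^{-1/4}.
\]
The constant does not depend on the $C^\sigma$ norm of $\eta$.
\end{lemma}
\begin{proof}
Let $\Delta_j$, $j\ge0$, be the Littlewood--Paley blocks. The remaining low-frequency parts of $\nabla w$ and $\mathcal T_v\eta$ are bounded in $C^{1/2}$, by Bernstein's inequality. Fix $(t,y)$, put $V=v(t,y)$, and write \eqref{weq} as
\[
w_t-\mathcal L_Vw=-\nabla\eta+D_L\dv\big((v\otimes v-V\otimes V)\nabla w\big)+g.
\]
The kernel of $\nabla^k\Delta_je^{t'\mathcal L_V}$ is bounded by $C2^{j(d+k)}e^{-c4^jt'}(1+2^j|x|)^{-d-2}$. We apply Duhamel's formula to $\nabla^{1+n}\Delta_jw(t,y)$, $n=0,1$. By H\"older's inequality and $[w]\ls1$, the last two terms contribute $O(2^{j(n-1/2+(d+2)/p)})$ and $O(2^{j(n-1+2(d+2)/p)})$. For the pressure we integrate by parts in time:
\[
\xi\otimes\xi\int_0^te^{-(t-t')a_V}\hat\eta\,dt'=\frac{\xi\otimes\xi}{a_V}\Big(\hat\eta(t)-e^{-ta_V}\hat\eta(0)-\int_0^te^{-(t-t')a_V}\,i\xi\cdot\hat m\,dt'\Big).
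\]
The last term contributes $O(2^{j(n-1+d/p)})$. Altogether,
\begin{equation}\label{LP}
\big|\nabla^n(\nabla\Delta_jw-\mathcal T_V\Delta_j\eta)(t,y)\big|\ls2^{jn}\e_j,\qquad\e_j=2^{-2j/5}+e^{-c4^jt}\|\Delta_j\eta(0)\|_\infty,
\end{equation}
where $V=v(t,y)$ is held fixed under $\nabla^n$. The case $n=0$ gives the first assertion.

Next, $|v(t,y)-v(t,y')|\ls|y-y'|^{1/2}$ and $\|\nabla^n\pa_V\mathcal T_V\Delta_j\eta\|_\infty\ls2^{j(n+d/p)}$. Together with \eqref{LP}, these show that $e_j=\nabla\Delta_jw-\mathcal T_v\Delta_j\eta$ satisfies
\[
|e_j|\ls\e_j,\qquad|e_j(t,y)-e_j(t,y')|\ls\e_j\min\{1,2^j|y-y'|\}^{1/2}.
\]
Since $\|\Delta_j\eta(0)\|_\infty\ls2^{jd/p}$, we have $\sum_j2^{j/4}\e_j\ls t^{-1/4}$. This gives the second assertion.
\end{proof}

\subsection{The profile}
Write $y=(y_1,y')$, and let $K=1+D_L|v_s|^2/\nu>1$ and $B=\operatorname{diag}(K,1,\dots,1)$. The kernel $\mathcal K$ of $\mathcal T_{v_s}$ is a positive multiple of the Hessian of the fundamental solution of $\dv B\nabla$. Hence $\operatorname{tr}(B\mathcal K)=0$, and $\mathcal K_{11}(y)$ has the sign of $K|y'|^2-(d-1)y_1^2$. Put
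\[
E=\operatorname{diag}(a_1,-a_2,\dots,-a_2),\qquad a_1=\frac1{K-1},\qquad a_2=\frac K{(d-1)(K-1)}.
\]
Then $\operatorname{tr}(BE)=0$ and $\operatorname{tr}E=-1$. So the strain $E$ compresses volume, which is possible only because $K>1$.

\begin{lemma}\label{profile}
There exist a function $f\ge1$, smooth on $\R^d\setminus\{0\}$ and homogeneous of degree zero, and nondecreasing $C^1$ functions $R,P$ on $[0,\infty)$, such that $R(0)=P(0)=0$,
\begin{equation}\label{ode}
zR'(z)=P(z),\qquad P'(z)E=e^{-R(z)}\int_{\mathbb S^{d-1}}\mathcal K(\vartheta)f(e^{R(z)E}\vartheta)\,d\vartheta,
\end{equation}
and
\begin{equation}\label{Pbounds}
P(z)\ls\min\{1,z\},\qquad P(6)\ge\tfrac75,\qquad P'(z)+z|P''(z)|\ls(1+z)^{-7/5}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\xi(y)=\log(|y_1|/|y'|)$ and $k(\xi)=a_1^{-1}\int_{\mathbb S^{d-1}\cap\{\xi(\vartheta)<\xi\}}\mathcal K_{11}\,d\vartheta$. The function $\mathcal K_{11}$ has mean zero and changes sign once, from positive to negative, as $\xi(\vartheta)$ increases. So $k$ is positive, and it decays exponentially at $\pm\infty$.

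Fix a smooth nonincreasing $\chi$ with $\chi=1$ on $[0,1]$, $\chi>0$ on $[0,2)$ and $\chi=0$ on $[2,\infty)$. For $L>0$, define $F$ by $-F'(\xi)=\chi(|\xi|/L)/\int_\R k$ and $F(+\infty)=1$, and let $f(y)=F(\xi(y))$. By symmetry and $\operatorname{tr}(B\mathcal K)=0$, the integral in \eqref{ode} equals $q(R)E$, where
\[
q(R)=-\int_\R F'\big(\xi+(a_1+a_2)R\big)\,k(\xi)\,d\xi.
\]
Thus $0\le q\le1$, $q'$ is bounded, and $q\to1$ locally uniformly as $L\to\infty$.

The system \eqref{ode} is the Volterra equation $R(z)=\int_0^z\log(z/z')\,(e^{-R}q(R))(z')\,dz'$. It has a unique global solution, and $0\le P(z)\le z$. For $q\equiv1$ the solution is $R=2\log(1+z/2)$, for which $P(6)=\frac32$. By continuous dependence we can fix $L$ so that $P(6)\ge\frac75$. Then $R(z)\ge\frac75\log(z/6)$ for $z\ge6$, and \eqref{Pbounds} follows from $P'=e^{-R}q(R)$.
\end{proof}

Let $\gamma>0$ be small, and put
\[
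\tau=T-t,\qquad z=\tau|y|^{-\gamma}.
\]
We look for a solution with $\nabla w\approx P(z)E/\tau$. Near the origin the density is then compressed at a rate of at least $7/(5\tau)$. This exceeds $1/\tau$, and for that reason a density that is singular at time $T$ is H\"older continuous at all earlier times.

\subsection{Estimates of the density}
Fix a small $\ell\in(0,\min\{1,\e\}/5)$. Let $\rout_0$ be smooth with values in $[0,\rho_s]$. We require it to vanish exactly on $\overline B_\ell$, to be at most $\rho_s/2$ on $B_{3\ell}$, and to equal $\rho_s$ outside $B_{4\ell}$. Let
\[
\rho_T(x)=\gamma|x|^{-\gamma}f(x)\chi(|x|/\ell).
\]
For parameters $Z,\Lambda\ge1$, define
\[
\varphi(z)=\frac1{30}\begin{cases}(z/Z)\,e^{\Lambda(z-Z)}&\text{if }z\le Z,\\1&\text{if }z>Z,\end{cases}\qquad\Phi(z)=\int_0^z\varphi(z')\frac{dz'}{z'},\qquad h(z)=z(1+z)^{-9/8}.
\]
Then
\begin{equation}\label{phi}
\varphi(z)\le\frac{\min\{1,z\}}{30},\qquad\int_0^{\min\{z,Z\}}\Phi(z')\,dz'\le\frac{\varphi(z)}\Lambda.
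\end{equation}
The parameters are chosen in the order $Z$, $\Lambda$, $T$, $\gamma$. Constants do not depend on these four, except that $C_Z$ may depend on $Z$. We write $o(1)$ for a quantity that tends to zero uniformly as $(T,\gamma)\to0$ with $Z$ and $\Lambda$ fixed.

Let $\kappa\in(0,\frac14]$ be the exponent fixed in the proof of Lemma \ref{dens}; it depends only on $E$ and $P$. Let $\mathcal U$ be the set of continuous vector fields $u$ on $\overline Q$ with $|u|\le1$ and $\|\nabla u\|_{L^2\cap L^p(Q)}\le1$, such that for $0<t<T$ the field $u(t)$ is $C^1$ away from the origin and
\begin{align}
\Big|\nabla u(t,y)-\frac{P(z)}\tau E\Big|&\le\frac{\varphi(z)}\tau+t^{-1/2},\label{Ua}\\
|\nabla u(t,y)-\nabla u(t,\tilde y)|&\le\Big(\frac{|y-\tilde y|}{|y|}\Big)^\kappa\frac{h(z)}\tau+|y-\tilde y|^\kappa t^{-1/2}\qquad\text{if }|y-\tilde y|\le\frac{|y|}2.\label{Ub}
\end{align}
Matrices carry the operator norm. The set $\mathcal U$ is convex, and it is closed under locally uniform convergence.

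For small $\ell$, $T$ and $\gamma$, it contains $\chi(|y|/\ell)P(z)Ey/\tau$. Indeed, for $|y|\le\ell$ each derivative of $P(z)$ produces a factor $O(\gamma h(z)/|y|)$, by \eqref{Pbounds}. For $|y|\ge\ell/2$, the first two derivatives of the field and $P(z)/\tau$ are $O(1)$.

Given $u\in\mathcal U$, put $b=u-u(t,0)$. Let $\rin$ and $\rout$ solve $\rho_t+\dv(\rho b)=0$ with
\[
\rin(T)=\rho_T,\qquad\rout(0)=\rout_0.
\]
Thus $\rin$ is transported backward in time and $\rout$ forward.

\begin{lemma}\label{dens}
For small $T$ and $\gamma$, the following hold.
\begin{itemize}
\item[(i)] $\rin(t)$ is supported in $B_{3\ell}$, it is positive on $\overline B_\ell\setminus\{0\}$, and $\rin(t,y)+[\rin(t)]_{\kappa,y}\ls\gamma h(z)/\tau$.
\item[(ii)] If $z\le Z$ and $0<|y|\le\ell/2$, then
\[
\Big|\frac{\tau\rin(t,y)}{\gamma z}-e^{-R(z)}f(e^{R(z)E}y)\Big|\le C_Z\Phi(z)+o(1).
\]
\item[(iii)] $\rout(t)$ vanishes on $B_{\ell/2}$, and $\|\rout(t)-\rho_s\|_{C^\kappa\cap L^2\cap L^p}\ls1$.
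\end{itemize}
\end{lemma}
\begin{proof}
Let $Y(\tau,x)$ solve $\pa_\tau Y=-b(T-\tau,Y)$ with $Y(0,x)=x\ne0$. Put $J=\det\nabla_xY$ and $\zeta=\tau|x|^{-\gamma}$. Then
\[
\rin(t,Y)=\rho_T(x)/J,\qquad\pa_\tau\log J=-\dv u(t,Y).
\]

$\bullet$ (The flow) By \eqref{Ua} and \eqref{phi}, $|\nabla u|\le C\min\{|y|^{-\gamma},\tau^{-1}\}+t^{-1/2}$. Integrating along rays gives the same bound for $|b|/|y|$. Note that $\int_0^Tt^{-1/2}dt=o(1)$. As long as $\zeta\le1$, a continuity argument gives $|Y|^{-\gamma}\le2|x|^{-\gamma}$. Using this for $\zeta\le1$ and the bound $\tau^{-1}$ afterwards, we obtain
\begin{equation}\label{radius}
\big|\log(|Y|/|x|)\big|\le C\log(1+\zeta)+o(1).
\end{equation}
In particular, $Y(\tau,\cdot)$ is a proper local homeomorphism of $\R^d\setminus\{0\}$, and hence it is onto. For $|x|\ge\ell/8$ we have $|Y|=(1+o(1))|x|$, and for $|x|\le4\ell$ we have $|Y|\le5\ell$. The statements on the support and on positivity follow. Moreover, $z=\tau|Y|^{-\gamma}$ satisfies
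\begin{equation}\label{zzeta}
|\log(z/\zeta)|\le C\gamma\log(1+\zeta)+o(1).
\end{equation}

$\bullet$ (Proof of (i)) If $\zeta\ge12$, then $z\ge6$. By \eqref{Ua} and \eqref{Pbounds} we then have $-\dv u\ge(\frac75-\frac d{30})\tau^{-1}-dt^{-1/2}$. If $\zeta\le12$, then $|\dv u|\ls\zeta/\tau+t^{-1/2}$. Hence $J\gtrsim(1+\zeta)^{13/10}$, and by \eqref{zzeta},
\begin{equation}\label{sup}
\rin(t,Y)\ls\frac{\gamma|x|^{-\gamma}}J\ls\frac\gamma\tau\,z(1+z)^{-5/4}.
\end{equation}
Now consider two trajectories $Y,\tilde Y$ that start from $x,\tilde x$, and put $\delta=|Y-\tilde Y|/|Y|$. While $\delta\le\frac12$, we have $|\pa_\tau\log\delta|\ls\min\{1,\zeta\}/\tau+t^{-1/2}$. Hence there is $C_1\ge1$, depending only on $E$ and $P$, such that
\[
\delta(\tau')\le\delta_*:=C\delta(\tau)(1+z)^{C_1}\qquad\text{for all }\tau'\le\tau,
\]
provided that $\delta_*\le\frac12$. Here $z$ is evaluated at time $\tau$. We fix $\kappa=1/(8C_1)$ and claim that, if $\delta(\tau)\le\frac12$,
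\begin{equation}\label{hold}
|\rin(t,Y)-\rin(t,\tilde Y)|\ls\delta_*^\kappa\,\frac\gamma\tau\,z(1+z)^{-5/4}\ls\delta(\tau)^\kappa\,\frac{\gamma h(z)}\tau.
\end{equation}
If $\delta_*>\frac12$, this follows from \eqref{sup}. Let $\delta_*\le\frac12$. We may assume that $x$ or $\tilde x$ lies in $B_{2\ell}$, so that $|Y|\le1$ at all times. By \eqref{zzeta}, the integral of $h(z)/\tau$ along the trajectory is bounded. Therefore \eqref{Ub} gives $|\log(J/\tilde J)|\ls\delta_*^\kappa$. Since also $|\rho_T(x)-\rho_T(\tilde x)|\ls\gamma|x|^{-\gamma}\delta_*$, \eqref{hold} follows from \eqref{sup}.

$\bullet$ (Proof of (ii)) By \eqref{zzeta}, $z\le Z$ implies $\zeta\le2Z$. For $\zeta\le2Z$ we have $z=(1+o(1))\zeta$ and $|Y|\le C_Z|x|$. We integrate \eqref{Ua} along the segment from $0$ to $Y$. The functions $P$ and $\varphi$ are Lipschitz, and $\int_0^1(s^{-\gamma}-1)\,ds=o(1)$. Hence
\[
\Big|b(t,Y)-\frac{P(\zeta)}\tau EY\Big|\le|Y|\Big(\frac{\varphi(\zeta)+o(1)\zeta}\tau+t^{-1/2}\Big).
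\]
Since $\pa_\tau R(\zeta)=P(\zeta)/\tau$ and $\operatorname{tr}E=-1$, integration in $\tau$ gives
\[
|e^{R(\zeta)E}Y-x|\le\big(C_Z\Phi(\zeta)+o(1)\big)|x|,\qquad|\log J-R(\zeta)|\le d\,\Phi(\zeta)+o(1).
\]
If $|Y|\le\ell/2$, then $|x|\le\ell$, and so $\tau\rin(t,Y)=\gamma\zeta f(x)/J$. Assertion (ii) follows because $f$ is homogeneous of degree zero and Lipschitz on the sphere.

$\bullet$ (Proof of (iii)) On $\{|y|\ge\ell/8\}$, \eqref{Ua} and \eqref{Ub} bound the $C^\kappa$ norm of $\nabla u(t)$ by $C+Ct^{-1/2}$, whose time integral is $o(1)$. So, for initial points in $\{|y|\ge\ell/4\}$, the forward flow is uniformly bi-Lipschitz and changes $|y|$ by a factor $1+o(1)$. The logarithm of its Jacobian is bounded in $C^\kappa$. It is also bounded in $L^2\cap L^p$, since $\nabla u$ is bounded in $L^2\cap L^p(Q)$. The other trajectories carry no mass.
\end{proof}

\subsection{Construction of the solution}
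For $u\in\mathcal U$, let $\rho=\rin+\rout$ and $\eta=\rho-\rho_s$. Lemma \ref{dens} (i) gives $\rin\ls\gamma|y|^{-\gamma}$. Hence $\eta(t)$ is bounded in $L^2\cap L^p$, and $\eta_t=-\dv(\rho b)$ with $\rho b$ bounded in $L^p+L^\infty$. Since $h(z)\le z^{-1/8}$, the same lemma gives
\begin{equation}\label{Csigma}
\rin(t,0)=0,\qquad\|\rin(t)\|_{C^{\gamma/8}}\ls\gamma\tau^{-9/8}.
\end{equation}
So Lemmas \ref{solve} and \ref{frozen} apply with $M\ls1$. We denote the solution of \eqref{weq} by $w=\mathcal Su$.

\begin{lemma}\label{selfmap}
There exist $Z$ and $\Lambda$ such that $\mathcal S(\mathcal U)\subset\mathcal U$ for all small $T$ and $\gamma$.
\end{lemma}
\begin{proof}
The bounds $|w|\le1$ and $\|\nabla w\|_{L^2\cap L^p(Q)}\le1$ follow from Lemma \ref{solve}. By Lemma \ref{frozen} and Lemma \ref{dens} (iii),
\begin{equation}\label{split}
\|\nabla w(t)-\mathcal T_v\rin(t)\|_{C^\kappa}\ls t^{-1/4}.
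\end{equation}
We apply Lemma \ref{sing} with $n(r)=C\gamma h(\tau r^{-\gamma})/\tau$. Since $\int_{|y|}^\infty n(r)\,dr/r\ls\min\{1,z\}/\tau$, we obtain
\begin{equation}\label{Tbounds}
\Big|\mathcal T_{v_s}\rin(y)-\int_{|x|>|y|}\mathcal K\rin\Big|+[\mathcal T_V\rin]_{\kappa,y}\ls\frac{\gamma h(z)}\tau,\qquad|\pa_V\mathcal T_V\rin(y)|\ls\frac{\min\{1,z\}}\tau\le|y|^{-\gamma}.
\end{equation}
For $|y-\tilde y|\le|y|/2$, the bounds on $w$ give $|v(t,y)-v(t,\tilde y)|\,|y|^{-\gamma}\ls|y-\tilde y|^\kappa$. Hence \eqref{Ub} holds for $w$, with the additional factors $C\gamma$ and $Ct^{1/4}$ in its two terms. Both factors are less than one.

It remains to prove \eqref{Ua}. Use polar coordinates $x=r\vartheta$ and substitute $z'=\tau r^{-\gamma}$:
\[
\int_{|x|>|y|}\mathcal K\rin-\frac{P(z)}\tau E=\frac1\tau\int_0^z\Big[\int_{\mathbb S^{d-1}}\mathcal K(\vartheta)\,\frac{\tau\rin(t,r\vartheta)}{\gamma z'}\,d\vartheta-P'(z')E\Big]dz'.
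\]
By Lemma \ref{dens} (i) and \eqref{Pbounds}, the bracket is always $O((1+z')^{-9/8})$. The range $r\ge\ell/2$, in which $z'\le2\tau$, therefore contributes $O(1)$. The range $z'>Z$ occurs only if $z>Z$, and it contributes at most $CZ^{-1/8}/\tau$. In the remaining range, Lemma \ref{dens} (ii) and \eqref{ode} bound the bracket by $C_Z\Phi(z')+o(1)$. We combine these bounds with \eqref{phi}, \eqref{split}, \eqref{Tbounds} and $\|w\|_{L^\infty(Q)}=o(1)$:
\[
\Big|\nabla w-\frac{P(z)}\tau E\Big|\le\frac1\tau\Big(CZ^{-1/8}\mathbf 1_{z>Z}+\frac{C_Z}\Lambda\varphi(z)+o(1)\min\{1,z\}\Big)+Ct^{-1/4}.
\]
Choose $Z$ so that $CZ^{-1/8}\le\frac1{90}$, and then $\Lambda\ge3C_Z$. For these values, $\varphi(z)/\min\{1,z\}$ has a positive lower bound. So, for small $T$ and $\gamma$, each of the three terms in the parentheses is at most $\varphi(z)/3$, and $Ct^{-1/4}\le t^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blowup}]
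Give $\mathcal U$ the topology of locally uniform convergence on $\overline Q$. Since $[\mathcal Su]\le1$, the image of $\mathcal S$ is relatively compact. To see that $\mathcal S$ is continuous, let $u_k\to u$ in $\mathcal U$. By \eqref{Ub}, $\nabla u_k(t)\to\nabla u(t)$ locally uniformly in $y\ne0$, with the majorant given by \eqref{Ua}. Hence the flows, their Jacobians and the densities converge pointwise for $y\ne0$. In the same way, the gradients converge along any convergent subsequence of $\mathcal Su_k$. The limit of such a subsequence solves \eqref{weq} with the density of $u$ and lies in the ball of Lemma \ref{solve}. So it equals $\mathcal Su$.

By the Schauder--Tychonoff theorem, $\mathcal S$ has a fixed point $w$. Together with its density it solves \eqref{weq} and \eqref{req}. By \eqref{Csigma} and Lemmas \ref{solve}, \ref{frozen} and \ref{dens} (iii), the corresponding solution of \eqref{TT} is regular on $[0,T)$, with $\sigma=\gamma/8$. It is unique by Lemma \ref{uniq}, and $|w|\le\e$ for small $T$.

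By Lemma \ref{dens} (i), $\rin(0)\le C\gamma/T$. Once $T$ is fixed, we take $\gamma$ so small that this is at most $\rho_s/2$. Then $\rho_0=\rin(0)+\rout_0$ has the stated properties. The upper bound on $\rho$ follows from Lemma \ref{dens} (i) and (iii). For the lower bound, fix $\tau$ and take $|x|=\tau^{1/\gamma}$, which is less than $\ell$. Then $\zeta=1$ and $J\ls1$, so $\rho(t,Y)\ge\gamma f(x)/(\tau J)\gtrsim\gamma/\tau$. Finally, $\rho(t)\to\rho_T$ locally uniformly on $B_{\ell/2}\setminus\{0\}$ as $t\to T$. This gives the last assertion, with $x_*=X(T)$.
\end{proof}

\end{document}
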